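\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\rot}{\nabla\times}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\ba}{\bm a}
\newcommand{\bb}{\bm b}
\newcommand{\be}{\bm e}
\newcommand{\bh}{\bm h}
\newcommand{\bn}{\bm n}
\newcommand{\bq}{\bm q}
\newcommand{\br}{\bm r}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bw}{\bm w}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bz}{\bm z}
\newcommand{\bD}{\bm D}
\newcommand{\bE}{\bm E}
\newcommand{\bH}{\bm H}
\newcommand{\bJ}{\bm J}
\newcommand{\bR}{\bm R}
\newcommand{\bS}{\bm S}
\newcommand{\bU}{\bm U}
\newcommand{\bX}{\mathbf X}
\newcommand{\bxi}{\bm\xi}
\newcommand{\bth}{\bm\theta}
\def\debproof{\noindent{\bf Proof.} }
\def\finproof{\hfill{\small$\Box$}\medskip}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
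\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{A Short Derivation of the Small-Volume Expansion\\ for Electromagnetic Induction Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ammari, Chen, Chen, Garnier and Volkov expressed the eddy current response of a small conductive inclusion through two polarization tensors, up to an error of fourth order in the size of the inclusion. We give a short proof of their formula, with one sign corrected. The measured field is a bilinear function of two vector potentials, one for the source and one for the receiver, and an energy identity bounds this function by the two curls. The formula follows on replacing each curl by its value at the center of the inclusion. No higher-order correctors, boundary integrals or moment identities are needed. The proof covers inclusions of any topology, and its error bound is uniform in the conductivity and the frequency.
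\end{abstract}

\bigskip
\noindent{\footnotesize Mathematics Subject Classification: 35R30, 35B30, 35Q61}

\section{Introduction}

A metal detector sees a small conductor as an induced magnetic dipole. The rigorous form of this statement is the expansion of Ammari, Chen, Chen, Garnier and Volkov \cite[Theorem 3.2]{ACCGV}, which carries the small-volume theory of \cite{AVV} over to the eddy current regime. Our purpose is to give a simpler proof of it.

The difficulty is a cancellation. For an inclusion of size $\alpha$ comparable to the skin depth, the Biot--Savart integral of the eddy current appears to be of order $\alpha^2$, while the answer is of order $\alpha^3$ and the error must be of order $\alpha^4$. In \cite{ACCGV} the incident electric field is therefore expanded to second order, which brings in nine correctors that are absent from the result. The error in the electric field is estimated with the help of auxiliary Neumann and exterior Dirichlet problems. A volume representation is deduced from a Stratton--Chu formula and split into eight integrals. The unwanted terms are then removed by two moment identities, which rest on a decay theorem from \cite{ABN}. The later proofs that we know, due to Ledger and Lionheart, adapt this scheme to higher orders \cite{LL18}, to displacement currents \cite{LL22} and to conducting soil \cite{LL25}.

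We replace these steps by one inequality. The signal at a receiver is a bilinear function of the vector potentials of the source and of the receiver, and we show that it is bounded by the product of the norms of their \emph{curls}. To see this, we cut off the incident potential in a suitable gauge and add it to the scattered field. The conductivity then enters only the imaginary part of the energy identity, and the real part gives the bound. Constant potentials have no curl, so the cancellation is automatic, and the electric field never has to be estimated. It remains to freeze the two curls at the center of the inclusion.

The formulation and the interface problems are those of \cite{ACCGV}, as is the idea of correcting the incident field by a gradient. Writing the signal as a reciprocity pairing is classical in eddy current testing \cite{AM}. Reciprocity is related to the polarizability tensor in \cite{LL16}, and the same pairing is used in \cite{WJFP} to compute a transition matrix. Cutting off the incident field is a standard device of scattering theory, and rescaling before estimating is also common, see \cite{GS} for magnetostatics. Our contribution is the bound by the two curls, Lemma \ref{L:key}, and the observation that it is enough. The resulting uniformity in the conductivity has a scalar counterpart in \cite{NV}.

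Two points in the statement need care. First, the conductivity term has the wrong sign in the arXiv version of \cite{ACCGV}, to which our citations refer. We prove the formula with the correct sign, which is also the one found in \cite{LL18,LL22}. Second, if the inclusion has a handle, then how small $\alpha$ must be depends on the source. We show that both points are forced.

Section 2 sets up the equations and rescales them. Section 3 contains the proof. Section 4, on which the proof does not depend, discusses the two points just mentioned.

\section{Eddy Current Equations}

The inclusion is $B_\alpha=\bz+\alpha B$, with $B\subset\RR^3$ a bounded smooth domain and $0\in B$. We write $\Gamma=\partial B$, $B^c=\RR^3\setminus\bar B$, and $\bn$ for the outward normal. The frequency $\omega$ and the material constants $\mu_0,\mu_*,\sigma_*$ are positive. Let $(\mu,\sigma)$ equal $(\mu_*,\sigma_*)$ in $B$ and $(\mu_0,0)$ in $B^c$, and put
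$$
(\mu_\alpha,\sigma_\alpha)(\bz+\alpha\bxi)=(\mu,\sigma)(\bxi),\qquad
\mu_r=\mu_*/\mu_0,\qquad \nu=\omega\mu_0\sigma_*\alpha^2 .
$$
We work in the space
$$
\bX=\big\{\bu:\ (1+|\bxi|^2)^{-1/2}\bu\in L^2(\RR^3)^3,\ \rot\bu\in L^2(\RR^3)^3\big\},
$$
in which $C_c^\infty(\RR^3)^3$ is dense, by truncation and mollification.

The source $\bJ_0$ is divergence free, with compact support disjoint from $\bar B_\alpha$. The electric fields with and without the inclusion satisfy $\bE_\alpha-\bE_0\in\bX$ and, as distributions in $\RR^3$,
\begin{equation}\label{eddy}
\rot\mu_\alpha^{-1}\rot\bE_\alpha-\i\omega\sigma_\alpha\bE_\alpha
=\i\omega\bJ_0=\rot\mu_0^{-1}\rot\bE_0,\qquad \nabla\cdot\bE_0=0 .
\end{equation}
The magnetic fields are $\bH_\alpha=(\i\omega\mu_\alpha)^{-1}\rot\bE_\alpha$ and $\bH_0=(\i\omega\mu_0)^{-1}\rot\bE_0$. Off the support of $\bJ_0$, the fields $\bE_0$ and $\bH_0$ are harmonic, hence real analytic.

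Let $\be_1,\be_2,\be_3$ be the standard basis. The expansion is stated in terms of the solutions $\bth_i\in\bX$ of
\begin{equation}\label{theta}
\left\{\begin{array}{l}
\rot\mu^{-1}\rot\bth_i-\i\omega\sigma\alpha^2\bth_i=\i\omega\sigma\alpha^2\,\be_i\times\bxi\quad\mbox{in } B\cup B^c,\\[4pt]
{[\bth_i\times\bn]}_\Gamma=0,\qquad
{[\mu^{-1}\rot\bth_i\times\bn]}_\Gamma=-2[\mu^{-1}]_\Gamma\,\be_i\times\bn ,
\end{array}\right.
\end{equation}
where $[\cdot]_\Gamma$ is the jump across $\Gamma$. As in \cite{ACCGV}, we take these fields as given; for their existence see \cite{ABN,Hip}. They are usually normalized by divergence and flux conditions outside the inclusion, which we shall not use.

We shall compare the rescaled fields with those of a uniform excitation:
\begin{align*}
\ba_\alpha(\bxi)&=\frac{\bE_0(\bz+\alpha\bxi)}{\i\omega\mu_0\alpha},&
\bu_\alpha(\bxi)&=\frac{(\bE_\alpha-\bE_0)(\bz+\alpha\bxi)}{\i\omega\mu_0\alpha},\\
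\ba_0(\bxi)&=\frac12\,\bH_0(\bz)\times\bxi,&
\bu_0(\bxi)&=\frac12\sum_{i=1}^3\bH_0(\bz)_i\,\bth_i(\bxi).
\end{align*}
Note that $\rot\ba_\alpha(\bxi)=\bH_0(\bz+\alpha\bxi)$ and $\rot\ba_0=\bH_0(\bz)$. Both pairs $(\ba,\bu)$ solve
\begin{equation}\label{strong}
\rot\frac{\mu_0}{\mu}\rot(\ba+\bu)-\i\nu\,1_B\,(\ba+\bu)=\rot\rot\ba\quad\mbox{in }\RR^3 .
\end{equation}
For the first pair this is \eqref{eddy} in the variable $\bxi$. For the second it follows from \eqref{theta}: since $\rot(\be_i\times\bxi)=2\be_i$, the last condition there says that $\mu^{-1}\rot(\bth_i+\be_i\times\bxi)$ has no tangential jump.

Introduce the bilinear form (without complex conjugation)
$$
c(\bw,\bv)=\int_B\Big((1-\mu_r^{-1})\,\rot\bw\cdot\rot\bv+\i\nu\,\bw\cdot\bv\Big)\,d\bxi ,
$$
which depends only on the values of $\bw$ and $\bv$ in $B$. Since $\mu_0/\mu=1-(1-\mu_r^{-1})1_B$, equation \eqref{strong} and density give
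\begin{equation}\label{weak}
\int_{\RR^3}\rot\bu\cdot\rot\bv\,d\bxi=c(\ba+\bu,\bv),\qquad\forall\,\bv\in\bX .
\end{equation}
We call $\bu\in\bX$ a \emph{response} to $\ba$ if \eqref{weak} holds. Thus $\bu_\alpha$, $\bu_0$ and $\bu_\alpha-\bu_0$ are responses to $\ba_\alpha$, $\ba_0$ and $\ba_\alpha-\ba_0$, respectively.

\section{Derivation of the Asymptotic Formula}

The proof consists of three choices of $\bv$ in \eqref{weak}. Fix $\rho$ such that the ball $\Omega=\{|\bxi|<\rho\}$ contains $\bar B$. If $B$ is simply connected we also allow the choice $\Omega=B$, whose only purpose is to make the admissible range of $\alpha$ independent of the source. Put $\Omega_\alpha=\bz+\alpha\Omega$. Constants $C$ depend only on $B$, $\rho$, $\mu_r$ and, in Section 3.3, on the distance $d$ introduced there. The norm of $L^2(\RR^3)^3$ is written $\|\cdot\|$.

\subsection{Energy Estimates}

A vector potential can be cut off at a cost that depends only on its curl.

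\begin{lem}\label{L:cut}
Every field $\ba$ that is smooth near $\bar\Omega$ agrees in $B$ with a field $\tilde\ba\in\bX$ such that
$$
\|\rot\tilde\ba\|\le C\|\rot\ba\|_{L^\infty(\Omega)} .
$$
\end{lem}

\debproof
Let $\Omega$ be the ball. Integrating $\frac{d}{dt}\big(t\ba(t\bxi)\big)$ over $[0,1]$ gives Poincar\'e's formula
$$
\ba=\nabla\phi+\br,\qquad
\phi(\bxi)=\int_0^1\ba(t\bxi)\cdot\bxi\,dt,\qquad
\br(\bxi)=\int_0^1t\,(\rot\ba)(t\bxi)\times\bxi\,dt .
$$
Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ in $B$, and set $\tilde\ba=\nabla(\chi\phi)+\chi\br$. Then $\rot\tilde\ba=\chi\rot\ba+\nabla\chi\times\br$, and $|\br|\le\rho\|\rot\ba\|_{L^\infty(\Omega)}$ in $\Omega$.

For the choice $\Omega=B$ we use Friedrichs' inequality, as \cite{ACCGV} does. It states that on a bounded, smooth, simply connected domain $B$, a field $\br\in L^2(B)^3$ with $\rot\br\in L^2(B)^3$, $\nabla\cdot\br=0$ and $\br\cdot\bn=0$ satisfies $\|\br\|_{H^1(B)}\le C\|\rot\br\|_{L^2(B)}$, see \cite[Theorem 2.9 and Corollary 3.16]{ABDG}. It applies to $\br=\ba-\nabla\phi$, where $\nabla\phi$ is the $L^2$ projection of $\ba$ onto $\nabla H^1(B)$. Set $\tilde\ba=\nabla(P\phi)+P\br$, with $P:H^1(B)\to H^1(\RR^3)$ a bounded extension operator.
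\finproof

The next lemma is the only estimate on solutions that we need.

\begin{lem}\label{L:key}
If $\ba$ and $\bb$ are smooth near $\bar\Omega$ and $\bu$ is a response to $\ba$, then
$$
|c(\ba+\bu,\bb)|\le C\,\|\rot\ba\|_{L^\infty(\Omega)}\,\|\rot\bb\|_{L^\infty(\Omega)} .
$$
\end{lem}

\debproof
Let $\tilde\ba,\tilde\bb$ be given by Lemma \ref{L:cut}. The field $\bw=\tilde\ba+\bu$ lies in $\bX$ and equals $\ba+\bu$ in $B$. Taking $\bv=\overline{\bw}$ in \eqref{weak} and substituting $\bu=\bw-\tilde\ba$, we get
$$
\int_{\RR^3}\frac{\mu_0}{\mu}\,|\rot\bw|^2-\i\nu\int_B|\bw|^2=\int_{\RR^3}\rot\tilde\ba\cdot\rot\overline{\bw} .
$$
The real part yields $\|\rot\bw\|\le\max(1,\mu_r)\|\rot\tilde\ba\|$, and so $\|\rot\bu\|\le C\|\rot\tilde\ba\|$. Taking now $\bv=\tilde\bb$ in \eqref{weak}, we get
$$
|c(\ba+\bu,\bb)|=\Big|\int_{\RR^3}\rot\bu\cdot\rot\tilde\bb\,\Big|\le C\,\|\rot\tilde\ba\|\,\|\rot\tilde\bb\| ,
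$$
and Lemma \ref{L:cut} bounds the last two factors.
\finproof

\subsection{Integral Representation Formula}

Let $G(\bx,\by)=1/(4\pi|\bx-\by|)$. To a receiver at $\bx\notin\bar B_\alpha$ with direction $\bq\in\RR^3$ we attach the dipole potential
$$
\bb_\alpha(\bxi)=\alpha^{-2}\,\nabla_{\bxi}\times\big(G(\bx,\bz+\alpha\bxi)\,\bq\big).
$$
Since $\rot\rot=\nabla\nabla\cdot{}-\Delta$ and $G$ is harmonic off its pole, we have there
\begin{equation}\label{curlb}
\rot\bb_\alpha(\bxi)=\bD^2_{\bx}G(\bx,\bz+\alpha\bxi)\,\bq ,
\end{equation}
where $\bD^2_{\bx}G$ is the Hessian. The following form of the Biot--Savart law is equivalent to \cite[Lemma 3.4]{ACCGV}. We obtain it directly from \eqref{weak}.

\begin{lem}\label{L:rep}
For $\bx\notin\bar B_\alpha$ we have $\ \bq\cdot(\bH_\alpha-\bH_0)(\bx)=\alpha^3\,c(\ba_\alpha+\bu_\alpha,\bb_\alpha)$.
\end{lem}

\debproof
Write $\bx=\bz+\alpha\bm\eta$. Let $f$ be a smooth function of integral one, radial about $\bm\eta$ and supported in a closed ball in $B^c$ centered at $\bm\eta$. Let $g$ be its Newtonian potential, so that $-\Delta g=f$. By the mean value property, $g(\bxi)=G(\bm\eta,\bxi)=\alpha G(\bx,\bz+\alpha\bxi)$ outside that ball. Hence $\bv=\rot(g\bq)$ lies in $\bX$, equals $\alpha^3\bb_\alpha$ in $B$, and satisfies
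$$
\rot\bv=f\bq+\nabla(\bq\cdot\nabla g),\qquad \bq\cdot\nabla g\in H^1(\RR^3).
$$
The gradient is orthogonal to the divergence free field $\rot\bu_\alpha$, so \eqref{weak} becomes
$$
\int_{\RR^3}f\,\bq\cdot\rot\bu_\alpha=\alpha^3\,c(\ba_\alpha+\bu_\alpha,\bb_\alpha).
$$
In $B^c$ the field $\rot\bu_\alpha$ is also curl free by \eqref{weak}, hence harmonic. By the mean value property again, the left-hand side is $\bq\cdot\rot\bu_\alpha(\bm\eta)=\bq\cdot(\bH_\alpha-\bH_0)(\bx)$.
\finproof

\subsection{Asymptotic Formulas}

We can now prove \cite[Theorem 3.2]{ACCGV}, with the sign of its first term corrected and with no restriction on $\nu$.

\begin{thm}\label{T:main}
Let $d>0$. There is $\alpha_0>0$ such that, for $\alpha\le\alpha_0$ and $|\bx-\bz|\ge d$,
\begin{align}
\bH_\alpha(\bx)-\bH_0(\bx)={}&-\frac{\i\nu\alpha^3}{2}\sum_{i=1}^3\bH_0(\bz)_i\int_B\big(\bD^2_{\bx}G(\bx,\bz)\bxi\big)\times(\bth_i+\be_i\times\bxi)\,d\bxi\nonumber\\
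&+\alpha^3\Big(1-\frac{\mu_0}{\mu_*}\Big)\sum_{i=1}^3\bH_0(\bz)_i\,\bD^2_{\bx}G(\bx,\bz)\int_B\Big(\be_i+\frac12\rot\bth_i\Big)d\bxi+\bR(\bx),\label{main}
\end{align}
where
\begin{equation}\label{rem}
|\bR(\bx)|\le C\alpha^4\|\bH_0\|_{W^{2,\infty}(B_\alpha)} .
\end{equation}
The constant $C$ depends only on $B$, $\mu_r$ and $d$. The threshold $\alpha_0$ depends only on $B$, $d$, $\bz$ and $\bJ_0$. If $B$ is simply connected, then $\alpha_0=d/(2\rho)$ serves for all sources.
\end{thm}

\debproof
Take $\alpha\le d/(2\rho)$ so small that $\bar\Omega_\alpha$ does not meet the support of $\bJ_0$; the last condition is automatic if $\Omega=B$. Let $|\bq|=1$ and set
$$
\bS=\bD^2_{\bx}G(\bx,\bz),\qquad \bb_0(\bxi)=(\bS\bxi)\times\bq,\qquad
\bU=\ba_0+\bu_0=\frac12\sum_{i=1}^3\bH_0(\bz)_i(\bth_i+\be_i\times\bxi).
$$
The matrix $\bS$ is symmetric and trace free. Hence $\rot\bb_0=\bS\bq-({\rm tr}\,\bS)\bq=\bS\bq$, and
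$$
c(\bU,\bb_0)=\bq\cdot\Big(-\i\nu\int_B(\bS\bxi)\times\bU\,d\bxi+(1-\mu_r^{-1})\,\bS\int_B\rot\bU\,d\bxi\Big).
$$
Thus $\alpha^3c(\bU,\bb_0)$ is the component along $\bq$ of the two explicit terms in \eqref{main}. By Lemma \ref{L:rep},
\begin{align}
\alpha^{-3}\,\bq\cdot\bR(\bx)&=c(\ba_\alpha+\bu_\alpha,\bb_\alpha)-c(\ba_0+\bu_0,\bb_0)\nonumber\\
&=c\big((\ba_\alpha-\ba_0)+(\bu_\alpha-\bu_0),\,\bb_\alpha\big)+c(\ba_0+\bu_0,\,\bb_\alpha-\bb_0).\label{split}
\end{align}
The curls of $\ba_0$ and $\bb_0$ are the values at $\bxi=0$ of the curls of $\ba_\alpha$ and $\bb_\alpha$. Each point of $\Omega$ is joined to $0$ by a path in $\Omega$ of length at most $C$, and ${\rm dist}(\bx,\Omega_\alpha)\ge d/2$. So \eqref{curlb} and the mean value inequality give, in $\Omega$,
\begin{align*}
|\rot(\ba_\alpha-\ba_0)|&\le C\alpha\|\bD\bH_0\|_{L^\infty(\Omega_\alpha)},& |\rot\bb_\alpha|&\le C,\\
|\rot\ba_0|&=|\bH_0(\bz)|,& |\rot(\bb_\alpha-\bb_0)|&\le C\alpha .
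\end{align*}
Applying Lemma \ref{L:key} to the two terms of \eqref{split}, with $\bq=\be_1,\be_2,\be_3$, we find
\begin{equation}\label{rem1}
|\bR(\bx)|\le C\alpha^4\big(|\bH_0(\bz)|+\|\bD\bH_0\|_{L^\infty(\Omega_\alpha)}\big).
\end{equation}
If $\Omega=B$, this contains \eqref{rem}.

If $\Omega$ is the ball, it suffices to note that $\|\bD\bH_0\|_{L^\infty(\Omega_\alpha)}\le2\|\bH_0\|_{W^{2,\infty}(B_\alpha)}$ for small $\alpha$. This is clear by continuity if $\bD\bH_0(\bz)\ne0$, and trivial if $\bD\bH_0\equiv0$ near $\bz$. Otherwise the analytic function $\bD\bH_0$ vanishes at $\bz$ to some finite order $n\ge1$. The left-hand side is then $O(\alpha^n)$, while $\|\bD^2\bH_0\|_{L^\infty(B_\alpha)}$ is at least a positive multiple of $\alpha^{n-1}$.
\finproof

The reduction to a single tensor of rank two, due to Ledger and Lionheart \cite{LL15}, is now a change of gauge.

\begin{cor}
With the same remainder, $\bH_\alpha(\bx)-\bH_0(\bx)=\alpha^3\bD^2_{\bx}G(\bx,\bz)\,\mathbb M\,\bH_0(\bz)+\bR(\bx)$, where
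$$
\mathbb M\,\be_i=\frac{\i\nu}{4}\int_B\bxi\times(\bth_i+\be_i\times\bxi)\,d\bxi+\Big(1-\frac{\mu_0}{\mu_*}\Big)\int_B\Big(\be_i+\frac12\rot\bth_i\Big)d\bxi .
$$
\end{cor}

\debproof
By Lemma \ref{L:key}, $c(\bU,\bb_0)$ is unchanged if $\bb_0$ is replaced by $\frac12(\bS\bq)\times\bxi$, which has the same curl. It then reads $\bS\bq\cdot\mathbb M\,\bH_0(\bz)$.
\finproof

\section{Concluding Remarks}

We have derived the expansion of \cite{ACCGV} from the single identity \eqref{weak}. The estimate \eqref{rem1} involves only one derivative of the background field, and it holds for every ratio of the skin depth to the size of the inclusion. We close by justifying the two points raised in the introduction.

\medskip\noindent{\bf The sign.}
The first term of \eqref{main} is printed with a plus sign in \cite{ACCGV}. This comes from the terms ${\rm I}_3$ and ${\rm I}_4$ there, in which the linear part of $\nabla_{\bx}G(\bx,\by)$ at $\by=\bz$ is taken to be $\bS(\by-\bz)$ instead of $-\bS(\by-\bz)$. The two versions cannot both hold. Indeed, let $\mu_*=\mu_0$, fix $\nu$, and let $\bH_0(\bz)$ be real and nonzero. As $\bS$ is invertible, we can choose $\bq$ with $\bS\bq=\bH_0(\bz)$, so that $\bb_0$ and the real field $\ba_0$ have the same curl. By Lemma \ref{L:key} and \eqref{weak},
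$$
c(\bU,\bb_0)=c(\bU,\ba_0)=c(\bU,\overline{\bU})-c(\bU,\overline{\bu_0})=\i\nu\|\bU\|^2_{L^2(B)}-\|\rot\bu_0\|^2 .
$$
This is not zero, since $\rot\bU-\rot\bu_0=\bH_0(\bz)\neq0$ in $B$. The term in question is therefore exactly of order $\alpha^3$. For $\mu_*=\mu_0$ the correction changes neither the range nor the singular values of the leading-order response matrix, on which the localization and detection methods of \cite{ACCGV} are based.

\medskip\noindent{\bf Inclusions with handles.}
Let $B$ be a solid torus of revolution and $\varphi$ the angle about its axis. The field $\nabla\varphi$ violates Friedrichs' inequality, so the argument of \cite{ACCGV} does not apply as written, whereas Theorem \ref{T:main} does. Here $\alpha_0$ must depend on the source. To see this, take $\bh\in C_c^\infty(\RR^3)^3$ equal to $\nabla\varphi$ near $\bar B$ and, for any given $\alpha$, let $\bJ_0(\bz+\alpha\bxi)=\alpha^{-1}\rot\rot\bh(\bxi)$. Then $\ba_\alpha\in\bX$ differs from $\bh$ by a gradient, and $\bH_0=0$ in $B_\alpha$. If \eqref{main} and \eqref{rem} held, $\rot\bu_\alpha$ would vanish far away, hence in all of $B^c$ by analyticity. The imaginary part of \eqref{weak} with $\bv=\overline{\ba_\alpha+\bu_\alpha}$ would then give $\ba_\alpha+\bu_\alpha=0$ in $B$. So $\bu_\alpha$ would be curl free in $\RR^3$, and $\bh$ would be the gradient of a single-valued function in $B$. This is impossible, because its circulation around the axis is $2\pi$.

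\end{document}
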